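\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Cl}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem*{Rem*}{Remark}

\title{Short subdivisions in colored random graphs without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H^q$ be the graph obtained from $H$ by replacing every edge with a path
of length $q$. Dragani\'c, Krivelevich and Nenadov proved that for fixed
$D,q,r$ and a large constant $c$, the random graph $G(n,cn^{-1+1/q})$ is with
high probability $r$-Ramsey for $H^q$, for all graphs $H$ of maximum degree $D$
and of small linear order. Consequently, the size-Ramsey number of $H^q$ is
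$O(|V(H)|^{1+1/q})$. We give a short elementary proof of this theorem, valid
for every $c>0$. It uses neither regularity nor containers, and the only
results it quotes are Chernoff's inequality and the Lov\'asz Local Lemma.
\end{abstract}

\section{Introduction}

How sparse can a graph be if every coloring of its edges with $r$ colors has to
contain a monochromatic copy of a given graph $H$? A graph with this property
is called \emph{$r$-Ramsey} for $H$, and the least number of edges in such a
graph is the \emph{$r$-size-Ramsey number} $\hat R_r(H)$. Its study goes back
to Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}.

The size-Ramsey number is linear in the number of vertices for paths
(Beck \cite{Beck}), for bounded degree trees (Friedman and Pippenger \cite{FP})
and for cycles (Haxell, Kohayakawa and {\L}uczak \cite{HKL}). R\"odl and
Szemer\'edi \cite{RS} showed that it can be superlinear already for graphs of
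maximum degree three. The best upper bounds for general bounded degree graphs
are due to Campos, Dahia, Marciano and Mota \cite{CDMM}.

\subsection{Size-Ramsey numbers of subdivisions of graphs}

We write $H^q$ for the graph obtained from $H$ by replacing its edges with
internally disjoint paths of length $q$. Suppose that $H$ has $n$ vertices and
bounded degree. When $q$ is at least a large multiple of $\log n$, the
size-Ramsey number of $H^q$ is linear in its order. This was conjectured by Pak
\cite{Pak} and proved by Dragani\'c, Krivelevich and Nenadov \cite{DKN2}.

For constant $q$, Kohayakawa, Retter and R\"odl \cite{KRR} proved that
$\hat R_r(H^q)\le (\log n)^{20(q-1)}n^{1+1/q}$ for large $n$. Dragani\'c,
Krivelevich and Nenadov \cite{DKN} removed the logarithmic factor by showing
that a suitable random graph is $r$-Ramsey for all these subdivisions at once.
Their proof combines the sparse regularity lemma, a result of Gerke,
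Kohayakawa, R\"odl and Steger \cite{GKRS} on expansion in chains of regular
pairs, and an algorithm which discards and re-embeds vertices. Their theorem
also follows from the recent work \cite[Theorem 1.3]{CDMM}, which even allows a
polynomially smaller edge probability. That route goes through the container
lemma of Campos and Cheng \cite{CC}, Szemer\'edi's regularity lemma and an
inductive count of embeddings.

Here we prove the main theorem of \cite{DKN} from first principles, in the
following form.

\begin{Th}\label{main}
For all integers $D,q,r\ge2$ and every $c>0$ there is $\mu_0>0$ such that for
$p=cn^{-1+1/q}$ the following holds whp. In every $r$-edge-coloring of
$G\sim G(n,p)$, some color class contains $H^q$ for every graph $H$ with at
most $\mu_0n$ vertices and maximum degree at most $D$.
\end{Th}

Since $G$ has $O(n^{1+1/q})$ edges whp, the size-Ramsey bound follows.

\begin{Cor}
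For fixed $D,q,r\ge 2$ there is a graph with $O(n^{1+1/q})$ edges which is
$r$-Ramsey for $H^q$, for every $n$-vertex graph $H$ with $\Delta(H)\le D$. In
particular, $\hat R_r(H^q)=O(n^{1+1/q})$.
\end{Cor}

The regularity method serves in \cite{DKN} to find a linear-sized set in which
\emph{almost all} pairs are joined by paths of length $q$ in one color. Our
point is that it suffices to join \emph{some constant fraction} of the pairs in
each linear-sized set, however badly this fraction depends on the size of the
set. This weaker property follows from a union bound. Dependent random choice
then selects a color and a nested sequence of sets. Finally, every vertex of
$H$ draws a short random list of possible images from one of these sets, and a
single application of the Local Lemma makes a greedy embedding succeed.

\begin{Rem*}
Several of the ingredients are borrowed. Embedding $H$ along pairs joined by
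paths of length $q$ is the approach of \cite{DKN}. Iterating dependent random
choice and keeping the most frequent color is due to Fox and Sudakov
\cite{FS1}, and weighting a tuple by the reciprocal of its number of common
neighbors is a known variant of that method, see \cite{FS2,Lee}. Conlon, Fox
and Sudakov \cite{CFS} combined dependent random choice with the Local Lemma.
The Local Lemma is also a standard way to avoid collisions in rainbow
embeddings, see for example \cite{BKP}.
\end{Rem*}

\noindent\textbf{Notation.} For a graph $G$, we write $N_G(S)$ for the set of
vertices with a neighbor in $S$. If $\mathbf y$ is a tuple of vertices,
possibly with repetitions, then $N^*_G(\mathbf y)$ is the set of vertices
adjacent to all entries of $\mathbf y$. The length of a path is its number of
edges. The color classes of an $r$-edge-coloring of $G$ are regarded as
spanning subgraphs $G_1,\dots,G_r$. An event holds whp if its probability tends
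to $1$ as $n\to\infty$. Throughout, $D,q,r\ge2$ and $c>0$ are fixed, $n$ is
sufficiently large, $p=cn^{-1+1/q}$ and $d=np=cn^{1/q}$. All constants may
depend on $D,q,r,c$.

\section{Preliminaries}

We use the Local Lemma in the following form.

\begin{Lemma}\label{LLL}
Consider finitely many independent random variables and finitely many events,
each determined by at most $k$ of the variables. Suppose that for every
variable, the probabilities of the events involving it sum to at most $1/(4k)$.
Then with positive probability none of the events occurs.
\end{Lemma}

This is the general Local Lemma \cite[Lemma 5.1.1]{AS} with weights
$x_E=2\Pr[E]$: the product of $1-x_{E'}$ over all events $E'$ sharing a
variable with $E$ is at least $1-2k/(4k)=1/2$.

The next lemma contains everything we need to know about the random graph.

\begin{Lemma}\label{random}
Let $0<\varepsilon,\delta\le1$ and $\gamma=\delta^2/400$. Then whp
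$G\sim G(n,p)$ satisfies the following.
\begin{itemize}
\item[(1)] $\Delta(G)\le 2d$.
\item[(2)] Every set $U$ of at least $\varepsilon n$ vertices spans at least
$\varepsilon d|U|/4$ edges.
\item[(3)] If $F\subseteq G$ has minimum degree at least $\delta d$ and
$S\subseteq V(F)$, then
\[|S\cup N_F(S)|\ge\min\{\gamma d|S|,\gamma n\}.\]
\end{itemize}
\end{Lemma}

\begin{proof}
Chernoff's inequality says that a binomial variable $Z$ with mean $\lambda$
satisfies $\Pr[|Z-\lambda|\ge\beta\lambda]\le2e^{-\beta^2\lambda/3}$ for
$0<\beta\le1$. So (1) fails with probability at most $2ne^{-d/3}=o(1)$. In (2)
the expected number of edges in $U$ is at least $\varepsilon d|U|/3$, so (2)
fails with probability at most $2^ne^{-\Omega(nd)}=o(1)$.

Suppose that (3) fails, and put $T=S\cup N_F(S)$, $s=|S|$ and $t=|T|$. Then
$1\le t<\gamma n$ and $t<\gamma ds$, and at least $m=\lceil\delta ds/2\rceil$
edges of $G[T]$ meet $S$. Note that $m\ge\delta t/(2\gamma)\ge2t$. For fixed
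sets $S\subseteq T$ of such sizes, the probability of having this many edges is
at most
\[
\binom{st}{m}p^m\le\Big(\frac{estp}{m}\Big)^m
\le\Big(\frac{2et}{\delta n}\Big)^m\le\Big(\frac{2et}{\delta n}\Big)^{2t},
\]
where we used $2et<\delta n$. There are at most $\binom nt2^t\le(2en/t)^t$
pairs $S\subseteq T$ with $|T|=t$. As $8e^3<200$, the probability that (3)
fails is at most
\[
\sum_{1\le t<\gamma n}\Big(\frac{8e^3t}{\delta^2n}\Big)^t
\le\sum_{1\le t<\gamma n}\Big(\frac{t}{2\gamma n}\Big)^t
\le\frac1{\gamma n}\sum_{t\ge1}\frac{t}{2^t}=o(1).\qedhere
\]
\end{proof}

\section{The Proof}

We work with two definitions. The first records which pairs of vertices can
serve as the ends of a subdivided edge. The second describes sets in which most
$D$-tuples have many common neighbors.

\begin{Def}
For a graph $G$, let $\Gamma(G)$ be the graph on $V(G)$ in which two vertices
are adjacent if $G$ contains a path of length $q$ between them.
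\end{Def}

\begin{Def}
Let $\Gamma$ be a graph on $n$ vertices and let $0<\alpha\le1$. A pair of sets
$A\subseteq B\subseteq V(\Gamma)$ is \emph{$\alpha$-rich} in $\Gamma$ if
$|A|\ge\alpha n$ and
\begin{equation}\label{rich}
\sum_{\mathbf y\in A^D}\frac1{|N^*_\Gamma(\mathbf y)\cap B|}
\le\frac{n^{D-1}}{\alpha}.
\end{equation}
In particular, we require all the denominators to be nonzero.
\end{Def}

We first show that every linear-sized set contains a dense part of
$\Gamma(G_i)$ for some color $i$.

\begin{Lemma}\label{dense}
For every $0<\varepsilon\le1$ there is $0<\rho=\rho(\varepsilon)\le\varepsilon$
such that whp the following holds for $G\sim G(n,p)$. For every
$r$-edge-coloring of $G$ and every set $U$ of at least $\varepsilon n$
vertices, there are a color $i$ and a nonempty set $W\subseteq U$ such that
$\Gamma(G_i)[W]$ has minimum degree at least $\rho n$.
\end{Lemma}

\begin{proof}
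Apply Lemma \ref{random} with $\delta=\varepsilon/(4r)$, and let
$\rho=\frac12\min\{(\gamma c)^q,\gamma\}$. By (2), some $G_i[U]$ has at least
$\delta d|U|$ edges. Repeatedly deleting vertices of degree less than
$\delta d$ from it leaves a nonempty subgraph $F$ of minimum degree at least
$\delta d$. Let $W=V(F)$.

Fix $x\in W$, and let $B_j$ be the ball of radius $j$ around $x$ in $F$. Since
$B_{j+1}=B_j\cup N_F(B_j)$, property (3) and induction give
$|B_j|\ge\min\{(\gamma d)^j,\gamma n\}$. As $d^q=c^qn$, we get
$|B_q|\ge2\rho n$. On the other hand, $|B_{q-1}|\le q(2d)^{q-1}=o(n)$ by (1).
Hence at least $\rho n$ vertices are at distance exactly $q$ from $x$ in $F$,
and all of them are adjacent to $x$ in $\Gamma(G_i)$.
\end{proof}

Next we use dependent random choice, which here is one line of double counting,
to decide on a color.

\begin{Lemma}\label{nested}
There is $\alpha>0$ such that whp the following holds for $G\sim G(n,p)$. For
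every $r$-edge-coloring of $G$ there are a color $i$ and sets
$A_0\subseteq A_1\subseteq\dots\subseteq A_D$ such that $(A_{j-1},A_j)$ is
$\alpha$-rich in $\Gamma(G_i)$ for all $1\le j\le D$.
\end{Lemma}

\begin{proof}
Let $\varepsilon_0=1$, $\varepsilon_{t+1}=\rho(\varepsilon_t)$ and
$\alpha=\varepsilon_{rD}$. Whp the conclusion of Lemma \ref{dense} holds for
each of $\varepsilon_0,\dots,\varepsilon_{rD-1}$. Given a coloring, we
construct sets $V(G)=U_0\supseteq U_1\supseteq\dots\supseteq U_{rD}$ and colors
$i_t$ such that $|U_t|\ge\varepsilon_tn$ and $(U_{t+1},U_t)$ is $\alpha$-rich
in $\Gamma(G_{i_t})$.

Given $U_t$, Lemma \ref{dense} provides a color $i_t$ and a set
$W\subseteq U_t$ such that $\Gamma=\Gamma(G_{i_t})[W]$ has minimum degree at
least $\varepsilon_{t+1}n\ge\alpha n$. We have
\[
\sum_{x\in W}\ \sum_{\mathbf y\in N_\Gamma(x)^D}\frac1{|N^*_\Gamma(\mathbf y)|}
\le n^D,
\]
because a tuple $\mathbf y$ appears once for each $x\in N^*_\Gamma(\mathbf y)$
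and so contributes at most $1$ in total. As $|W|\ge\alpha n$, the inner sum is
at most $n^{D-1}/\alpha$ for some $x\in W$. Then $U_{t+1}=N_\Gamma(x)$ is as
required.

Some color $i$ equals $i_t$ for $D$ indices $t_1>\dots>t_D$. Put $A_0=U_{rD}$
and $A_j=U_{t_j}$ for $1\le j\le D$. Then $A_{j-1}$ is a subset of $U_{t_j+1}$
of size at least $\alpha n$, so $(A_{j-1},A_j)$ is $\alpha$-rich in
$\Gamma(G_i)$.
\end{proof}

The last lemma turns such a sequence of sets into a copy of $H^q$. Apart from
the sets, it only requires a bound on the maximum degree.

\begin{Lemma}\label{embed}
For every $0<\alpha\le1$ there is $\mu_0>0$ such that the following holds for
large $n$. Let $G$ be any $n$-vertex graph with $\Delta(G)\le2d$, and let
$A_0\subseteq\dots\subseteq A_D$ be sets such that $(A_{j-1},A_j)$ is
$\alpha$-rich in $\Gamma=\Gamma(G)$ for all $1\le j\le D$. Then $G$ contains
$H^q$ for every graph $H$ with at most $\mu_0n$ vertices and $\Delta(H)\le D$.
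\end{Lemma}

\begin{proof}
Put $k=D+2$, and define constants $s_0\le s_1\le\dots\le s_D=s$ by
\[
s_0=1,\qquad s_j=\big\lceil 8k^2s_{j-1}^D/\alpha^{D+1}\big\rceil .
\]
The constants hidden in $O(\cdot)$ below depend only on $D,q,c,\alpha$.

Greedily assign to each vertex of $H$ a \emph{level} in $\{0,\dots,D\}$, so
that adjacent vertices have different levels. The \emph{lower neighbors} of $v$
are its neighbors of smaller level. For each vertex $v$, of level $j$ say, let
$X_v$ be a list of $s_j$ uniformly random elements of $A_j$. All entries of all
lists are independent.

For every edge $xy$ of $\Gamma$ fix, in advance, one path $P_{xy}$ of length
$q$ between $x$ and $y$ in $G$. We call the vertices and edges of $H$ its
\emph{pieces}, and view them as subsets of $V(H)$ of size one or two. Each
piece $a$ reserves a set $Q_a\subseteq V(G)$ as follows. For a vertex $v$, the
set $Q_v$ consists of the entries of $X_v$. For an edge $uv$, the set $Q_{uv}$
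consists of the internal vertices of all paths $P_{xy}$ with $x\in X_u$,
$y\in X_v$ and $xy\in E(\Gamma)$. Thus $|Q_a|\le qs^2$, and $Q_a$ is determined
by the lists of the vertices in $a$. There are two kinds of bad events.
\begin{itemize}
\item $M_v$, for a vertex $v$ with at least one lower neighbor: one can choose
an entry from the list of each lower neighbor of $v$ so that no entry of $X_v$
is adjacent in $\Gamma$ to all the chosen entries.
\item $C_{ab}$, for distinct pieces $a$ and $b$: the sets $Q_a$ and $Q_b$
intersect.
\end{itemize}

Suppose that no bad event occurs. Go through the vertices of $H$ in order of
increasing level. For each $v$, choose $\varphi(v)\in X_v$ adjacent in $\Gamma$
to the images of all lower neighbors of $v$, which is possible as $M_v$ does
not occur. For each edge $uv$ of $H$ take the path $P_{\varphi(u)\varphi(v)}$,
whose internal vertices lie in $Q_{uv}$. The sets $Q_a$ are pairwise disjoint,
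so we have found a copy of $H^q$. It remains to show that the bad events can be
avoided.

\begin{Cl}\label{miss}
$\Pr[M_v]\le1/(8k^2)$.
\end{Cl}

Let $j\ge1$ be the level of $v$. Fix a position in the list of each lower
neighbor of $v$; there are at most $s_{j-1}^D$ ways to do so. The entries in
these positions are independent, and each is uniform on a subset of $A_{j-1}$
of size at least $\alpha n$. If there are fewer than $D$ of them, append
independent uniform elements of $A_{j-1}$, which can only shrink the common
neighborhood. The resulting tuple takes each value $\mathbf y\in A_{j-1}^D$
with probability at most $(\alpha n)^{-D}$.

Given $\mathbf y$, each entry of $X_v$ lies in $N^*_\Gamma(\mathbf y)$ with
probability at least $\theta=|N^*_\Gamma(\mathbf y)\cap A_j|/n$. So the
probability that none of them does is at most
$(1-\theta)^{s_j}\le1/(s_j\theta)$. By \eqref{rich},
\[
\Pr[M_v]\le\frac{s_{j-1}^D}{(\alpha n)^D}
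\sum_{\mathbf y\in A_{j-1}^D}\frac{n}{s_j|N^*_\Gamma(\mathbf y)\cap A_j|}
\le\frac{s_{j-1}^D}{s_j\alpha^{D+1}}\le\frac1{8k^2}.
\]

\begin{Cl}\label{collide}
$\Pr[C_{ab}]=O(1/n)$ if $a\cap b=\varnothing$, and $\Pr[C_{ab}]=O(n^{-1/q})$
otherwise.
\end{Cl}

Assume that $|a|\le|b|$, and condition on the lists of the vertices in $a$.
This fixes the set $Q_a$, which has size $O(1)$. It is therefore enough to
prove the stated bounds for the conditional probability that a given vertex $z$
lies in $Q_b$. Any given vertex appears in a list which has not been fixed with
probability at most $s/(\alpha n)=O(1/n)$. This settles the case where $b$ is a
vertex, so let $b=uv$ be an edge.

Suppose first that $u,v\notin a$. At most $q(2d)^q=O(n)$ oriented paths of
length $q$ have $z$ as an internal vertex, as one sees by choosing the position
of $z$ and walking away from it in both directions. So $z$ is internal to
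$P_{xy}$ for $O(n)$ pairs $(x,y)$. Each of these lies in $X_u\times X_v$ with
probability $O(1/n^2)$, which gives the bound $O(1/n)$.

Otherwise we may assume that $u\in a$ and $v\notin a$, so $X_u$ is fixed. For
each $x\in X_u$, at most $q(2d)^{q-1}=O(n^{1-1/q})$ paths of length $q$ start
at $x$ and have $z$ as an internal vertex: after choosing the position of $z$,
each of the other $q-1$ vertices is a neighbor of its predecessor. For
$z\in Q_b$ to hold, $X_v$ must contain the last vertex of one of these paths,
and this has probability $O(n^{-1/q})$. The claim follows.

\medskip
We now apply Lemma \ref{LLL}, with the lists as the independent variables. Each
bad event involves at most $\max\{D+1,4\}\le k$ lists. A fixed list $X_w$ is
involved in at most $k$ events $M_v$. If it is involved in $C_{ab}$, then
without loss of generality $w\in a$, which leaves at most $k$ choices for $a$.
Given $a$, at most $2k$ pieces $b$ meet $a$, and at most $k\mu_0n$ do not. By
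Claims \ref{miss} and \ref{collide}, the probabilities of the bad events
involving $X_w$ sum to at most
\[
\frac1{8k}+O(n^{-1/q})+O(\mu_0)\le\frac1{4k},
\]
provided that $\mu_0$ is small enough and $n$ is large. Hence there is a choice
of lists for which no bad event occurs.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Take $\alpha$ from Lemma \ref{nested}, and then $\mu_0$ from Lemma \ref{embed}.
Whp $G\sim G(n,p)$ satisfies both $\Delta(G)\le2d$ and the conclusion of Lemma
\ref{nested}. For any $r$-edge-coloring of such a graph, the color class $G_i$
given by Lemma \ref{nested} satisfies the assumptions of Lemma \ref{embed}.
Therefore $G_i$ contains $H^q$ for every graph $H$ with at most $\mu_0n$
vertices and maximum degree at most $D$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{EFRS} P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau and R. H. Schelp.
The size Ramsey number. \emph{Period. Math. Hungar.} 9 (1978), 145--161.

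\bibitem{Beck} J. Beck. On size Ramsey number of paths, trees, and circuits. I.
\emph{J. Graph Theory} 7 (1983), 115--129.

\bibitem{FP} J. Friedman and N. Pippenger. Expanding graphs contain all small
trees. \emph{Combinatorica} 7 (1987), 71--76.

\bibitem{HKL} P. E. Haxell, Y. Kohayakawa and T. {\L}uczak. The induced
size-Ramsey number of cycles. \emph{Combin. Probab. Comput.} 4 (1995),
217--239.

\bibitem{RS} V. R\"odl and E. Szemer\'edi. On size Ramsey numbers of graphs
with bounded degree. \emph{Combinatorica} 20 (2000), 257--262.

\bibitem{CDMM} M. Campos, G. Dahia, J. P. Marciano and G. O. Mota. Size-Ramsey
for bounded-degree graphs via containers. arXiv:2612.15401, 2026.

\bibitem{Pak} I. Pak. Mixing time and long paths in graphs. In \emph{Proc. 13th
ACM-SIAM Symposium on Discrete Algorithms} (2002), 321--328.

\bibitem{DKN2} N. Dragani\'c, M. Krivelevich and R. Nenadov. Rolling backwards
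can move you forward: on embedding problems in sparse expanders.
\emph{Trans. Amer. Math. Soc.} 375 (2022), 5195--5216.

\bibitem{KRR} Y. Kohayakawa, T. Retter and V. R\"odl. The size Ramsey number of
short subdivisions of bounded degree graphs. \emph{Random Structures
Algorithms} 54 (2019), 304--339.

\bibitem{DKN} N. Dragani\'c, M. Krivelevich and R. Nenadov. The size-Ramsey
number of short subdivisions. \emph{Random Structures Algorithms} 59 (2021),
68--78.

\bibitem{GKRS} S. Gerke, Y. Kohayakawa, V. R\"odl and A. Steger. Small subsets
inherit sparse $\varepsilon$-regularity. \emph{J. Combin. Theory Ser. B} 97
(2007), 34--56.

\bibitem{CC} M. Campos and X. Cheng. Containers meets Park--Pham.
arXiv:2612.07914, 2026.

\bibitem{FS1} J. Fox and B. Sudakov. Density theorems for bipartite graphs and
related Ramsey-type results. \emph{Combinatorica} 29 (2009), 153--196.

\bibitem{FS2} J. Fox and B. Sudakov. Dependent random choice. \emph{Random
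Structures Algorithms} 38 (2011), 68--99.

\bibitem{Lee} C. Lee. Ramsey numbers of degenerate graphs. \emph{Ann. of Math.}
185 (2017), 791--829.

\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov. Short proofs of some extremal
results II. \emph{J. Combin. Theory Ser. B} 121 (2016), 173--196.

\bibitem{BKP} J. B\"ottcher, Y. Kohayakawa and A. Procacci. Properly coloured
copies and rainbow copies of large graphs with small maximum degree.
\emph{Random Structures Algorithms} 40 (2012), 425--436.

\bibitem{AS} N. Alon and J. H. Spencer. \emph{The Probabilistic Method}, 4th
edition. Wiley, 2016.

\end{thebibliography}
\end{document}
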